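\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\newtheorem{exa}[defi]{Example}
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\renewcommand{\labelenumi}{\rm(\alph{enumi})}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\GF}{{\mathrm{GF}}}
\newcommand{\PG}{{\mathrm{PG}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\let\phi=\varphi

\begin{document}
\title{Chains of Reguli\\[.3cm]
Non-existence of Bruen chains over extension fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A Bruen chain is a set of $(q+3)/2$ reguli in a regular spread of $\PG(3,q)$,
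$q$ odd, such that any two of them share two lines and no three share a line.
It is conjectured that there are no Bruen chains for $q>37$; this has been
verified by computer for $q\le 97$. We prove the conjecture for all $q=p^h$
with $h\ge 6$, and for $q=p^4$ with $p\ge 11$. In particular, there are only
finitely many Bruen chains in each characteristic. The proof rests on rank
estimates for powers of the bilinear form of a quadric.
\end{abstract}
\parskip .8mm
\parindent0cm

\section{Introduction}

In \cite{bh}, Blunck and Havlicek determined when a projective representation
of a chain geometry $\Sigma(F,R)$ carries chains to reguli. The basic finite
case is the miquelian inversive plane $\Sigma(\GF(q),\GF(q^2))$. Its points go
over to the lines of a regular spread of $\PG(3,q)$, and its chains go over to
the reguli of this spread (see \cite{bruck}, and compare \cite{bh},
Theorem~4.4). Much of the interest in this model comes from the fact that
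suitable configurations of reguli can be replaced by other lines, so that new
translation planes arise.

For odd $q$, Bruen \cite{bruen} introduced such a configuration in 1978. It
consists of $(q+3)/2$ reguli, which is the least number that can cover each line
of their union exactly twice. For which $q$ these \emph{Bruen chains} exist has
been an open question since then. There are examples for all odd prime powers
$q$ with $5\le q\le 37$, $q\ne29$, and it is conjectured that there are none for
$q>37$. Computer searches by Cardinali, Durante, Penttila, and Trombetti
\cite{cdpt} and by Bamberg, Lansdown, and Van de Voorde \cite{blv} confirm this
for $41\le q\le 97$. Structural results are due to Heden \cite{heden}. To our
knowledge, no infinite set of odd prime powers has been excluded so far.

We prove that \emph{there is no Bruen chain for $q=p^h$ if $h\ge6$, or if $h=4$
and $p\ge 11$} (Theorem \ref{main}). The full conjecture is not reached: the
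exponents $h=1,2,3,5$ and the two orders $5^4$, $7^4$ remain open.

In Section 2 we associate to a Bruen chain $q+3$ points of a quadric in
$4$-space whose mutual scalar products have prescribed quadratic characters. The
argument is modelled on Segre's lemma of tangents \cite{segre}. Its outcome is
an algebraic counterpart of the condition on tangent cones in \cite{heden},
\cite{blv}.

In Section 3 we use the Frobenius map to write an invertible diagonal matrix of
size $q+3$ as a sum of two matrices of small rank. This deals with even $h$
(Theorem \ref{even}). Rank arguments of a similar kind were applied to ovoids by
Blokhuis and Moorhouse \cite{bm}.

For odd $h$ the bounds for the two ranks have different orders of magnitude. In
Section 4 we balance them by a multiplier that depends on two auxiliary points
(Theorem \ref{odd}). Here we adapt an idea from the version of Stepanov's method
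due to Hanson and Petridis \cite{hp} (see also \cite{coch}), namely to raise an
exponent before differentiating. The additional ingredient is a differential
equation for the multiplier, without which the loss would be a power of $p$.
Section 5 contains the application to Bruen chains.

Throughout, $p$ is an odd prime, $q=p^h$, $k:=(p-1)/2$, and $K$ is an algebraic
closure of $\GF(q)$. Density always refers to the Zariski topology.

\section{Circles}

In order to avoid two meanings of the word ``chain'', the chains of
$\Sigma(\GF(q),\GF(q^2))$ will be called \emph{circles}. So a circle is an image
of $\PP(\GF(q))$ under a projectivity of the projective line $\PP(\GF(q^2))$.

\begin{defi}
A \emph{Bruen chain of order $q$} is a set of $(q+3)/2$ circles such that any
two of them have exactly two common points and no three have a common point.
\end{defi}

\begin{exa}
The circles may also be seen as the non-degenerate plane sections of an elliptic
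quadric. Over $\GF(7)$, the equations
$\sum_{i=1}^5X_i=\sum_{i=1}^5X_i^2=0$ define such a quadric, and its five
sections $X_i=0$ form a Bruen chain.
\end{exa}

Let $V$ be the $5$-dimensional vector space of all pairs $(M,\lambda)$, where
$M$ is a $2\times2$-matrix over $K$ and $\lambda\in K$. It carries the
non-degenerate symmetric bilinear form
\[
 (M,\lambda)\cdot(M',\lambda'):=\det(M+M')-\det M-\det M'-2\lambda\lambda'
\]
and the reflection $\sigma:(M,\lambda)\mapsto(M,-\lambda)$. Let
$\cQ:=\{x\in V\mid x\cdot x=0\}$. This cone is irreducible, and the multiples
of the vectors $(M,1)$, $M\in\SL_2(K)$, are dense in it. If $M,M'\in\SL_2(K)$
and $v$ is an eigenvalue of $M^{-1}M'$, then
\begin{equation}\label{product}
 (M,1)\cdot(M',-1)=\det(M+M')=(1+v)^2/v .
\end{equation}

\begin{defi}\label{family}
Let $x_1,\ldots,x_N\in\cQ$. Put $y_t:=\sigma(x_t)$ and $b_{st}:=x_s\cdot y_t$.
We call $(x_1,\ldots,x_N)$ a \emph{Segre family} of order $q$ and size $N$, if
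\begin{enumerate}
\item $b_{ss}^{(q-1)/2}=1$ for all $s$,
\item $b_{st}^{(q-1)/2}\in\{0,-1\}$ for all $s\ne t$.
\end{enumerate}
\end{defi}

\begin{thm}\label{segre}
If there is a Bruen chain of order $q$, then there is a Segre family of order
$q$ and size $q+3$.
\end{thm}

\begin{proof}
Let $C_0,\ldots,C_m$ be the circles, where $m=(q+1)/2$. We consider them as
subsets of $\PP(K)$ and represent points by columns. We write
$[z,z']:=\det(z,z')$, and a bar means that all entries are raised to the power
$q$.

Choose $A_i\in\SL_2(K)$ taking $\PP(\GF(q))$ to $C_i$, and put
$M_i:=\overline{A_i}A_i^{-1}\in\SL_2(K)$. Then
\[
 [M_iz,\overline z]=\big[A_i^{-1}z,\overline{A_i^{-1}z}\big]
\]
is a binary form of degree $q+1$ in $z$, whose zeros are the $q+1$ points of
$C_i$. In particular, $M_i$ and $M_j$ are not proportional for $i\ne j$. So the
quadratic form $[M_iz,M_jz]$ is non-zero. It vanishes at the two points of
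$C_i\cap C_j$, because there both $M_iz$ and $M_jz$ are multiples of
$\overline z$. For fixed $i$ these $m$ pairs of points are disjoint, whence they
cover $C_i$. Thus
\begin{equation}\label{factor}
 \prod_{j\ne i}[M_iz,M_jz]=c_i\,[M_iz,\overline z]
\end{equation}
holds identically in $z$, with a constant $c_i\in K^*$.

Now fix $i\ne j$, and let $z,z'$ with $[z,z']=1$ represent the points of
$C_i\cap C_j$. Then $M_jz=uM_iz$ and $M_jz'=u^{-1}M_iz'$ for some $u\in K^*$,
and $u\ne\pm1$ since $M_i^{-1}M_j$ is not scalar. We have
\[
 [M_i(z+\tau z'),M_j(z+\tau z')]=\tau(u^{-1}-u),\qquad
 \overline{z+\tau z'}=\overline z+\tau^q\overline{z'} .
\]
Put $\Pi:=\prod_{l\ne i,j}[M_iz,M_lz]$ and $\lambda:=[M_iz',\overline z]\ne0$.
We substitute $z+\tau z'$ in the identities (\ref{factor}) for $i$ and for $j$
and compare the coefficients of $\tau$. This gives
\[
 (u^{-1}-u)\Pi=c_i\lambda,\qquad (u-u^{-1})u^{m-1}\Pi=c_ju^{-1}\lambda .
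\]
Hence $c_j=-u^mc_i$. Interchanging the two points we also get $c_j=-u^{-m}c_i$.
So $u^{q+1}=1$, the numbers $\eps_i:=c_i/c_0$ lie in $\{1,-1\}$, and
$u^m=-\eps_i\eps_j$.

Consider the $q+3$ matrices $\pm M_i$, and put
$\eps(\pm M_i):=(\pm1)^m\eps_i$. Let $M,M'$ be two of them with $M'\ne\pm M$. An
eigenvalue $v$ of $M^{-1}M'$ satisfies $v\ne\pm1$, $v^q=v^{-1}$, and
$v^m=-\eps(M)\eps(M')$. Therefore $(1+v)^{q-1}=v^{-1}$, and (\ref{product})
yields
\[
 \det(M+M')^{(q-1)/2}=v^{-m}=-\eps(M)\eps(M').
\]
For $M'=-M$ the determinant is $0$, and for $M'=M$ it is $4$. So the vectors
$\mu_M(M,1)$, where $\mu_M\in K$ is chosen with $\mu_M^{(q-1)/2}=\eps(M)$, form
a Segre family.
\end{proof}

\section{Ranks}

The \emph{rank} of a function $f:X\times Y\to K$ is the rank of the possibly
infinite matrix $(f(x,y))$. Equivalently, it is the dimension of the span of the
functions $f(\,\cdot\,,y)$, or the least number of terms in an expression
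$f(x,y)=\sum_if_i(x)g_i(y)$. The last description shows that the rank is
subadditive, that it is submultiplicative for the pointwise product, and that
$f^p$ has the same rank as $f$.

Let $\cA=\bigoplus_a\cA_a$ be the graded ring of polynomial functions of
$z\in\cQ$, i.e., the polynomial ring of $V$ modulo $z\cdot z$. It is a domain,
and
\[
 d_a:=\dim\cA_a=(a+1)(a+2)(2a+3)/6,\qquad d_{-1}:=0 .
\]
We denote by $\cH_a\subset\cA_a$ the span of the functions $(z\cdot y)^a$,
$y\in\cQ$. Its dimension is the rank of $(x\cdot y)^a$ on $\cQ\times\cQ$. For
$a$ slightly above $k$ this rank has only the order $p^2$ instead of $p^3$:

\begin{prop}\label{rank}
For $0\le\mu\le k$ we have
\[
 \dim\cH_{k+\mu}\le r_\mu:=\sum_{i=k-\mu}^{k+\mu+1}i^2
 =\frac{(\mu+1)\big(3p^2+4(\mu+1)^2-1\big)}6 .
\]
In particular, $r_0=(p^2+1)/2$ and $r_1=p^2+5$.
\end{prop}

\begin{proof}
A bound for the rank is expressed by the vanishing of minors. So, by density and
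homogeneity, it suffices to consider $x=(M,1)$ and $y=(M',-1)$. Then
$x\cdot y=(1+v)^2/v$ as in (\ref{product}). In characteristic $p$ there is the
identity of Laurent polynomials
\begin{equation}\label{laurent}
 (v-v^{-1})\big((1+v)^2/v\big)^{k+\mu}=(v^p+1)(v-1)(v+1)^{2\mu}v^{-k-\mu-1}.
\end{equation}
On the right only the exponents $\pm i$ with $k-\mu\le i\le k+\mu+1$ occur, and
the left hand side changes its sign under $v\mapsto v^{-1}$. Hence
$(x\cdot y)^{k+\mu}$ is a fixed linear combination of the expressions
\[
 v^{i-1}+v^{i-3}+\dots+v^{1-i}=\tr\big(S_{i-1}(M')^{-1}S_{i-1}(M)\big),
\]
where $i\ge1$ lies in this range and $S_{i-1}$ is the representation of
$\SL_2(K)$ on the binary forms of degree $i-1$. As a function of $(M,M')$, this
trace has rank at most $i^2$.
\end{proof}

The number $r_0$ is well known as the degree of a modular Weil representation
of $\mathrm{Sp}_4$ (cf.\ \cite{zs}). Now put
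\begin{equation}\label{digits}
 n_j:=(p^j+1)/2=(k+1)+kp+\dots+kp^{j-1}\qquad(j\ge1).
\end{equation}

\begin{prop}\label{split}
Consider a Segre family of order $q$, and let $0<j<h$.
\begin{enumerate}
\item The matrix $\big(b_{st}^{\,n_j}\big)$ has rank at most $r_1r_0^{j-1}$.
\item The matrix $\big(b_{st}^{\,n_j}+b_{st}^{\,p^jn_{h-j}}\big)$ is diagonal
and invertible.
\end{enumerate}
\end{prop}

\begin{proof}
(a) follows from (\ref{digits}) and Proposition \ref{rank}. For (b) note that
$p^jn_{h-j}=n_j+(q-1)/2$. So the entries are
$b_{st}^{\,n_j}\big(1+b_{st}^{(q-1)/2}\big)$.
\end{proof}

For $h=2j$ this gives $N\le2r_1r_0^{j-1}$, which already excludes Bruen chains
for all even $h\ge6$. In order to go further we need differential operators on
the cone. Let $\partial_\xi$ be the derivative in the direction $\xi\in V$, and
let $\Delta:=\sum_i\partial_{e_i}^2$, where $(e_i)$ is an orthonormal basis of
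$V$. For a homogeneous polynomial $G(z)$ of degree $a$ put
\[
 D_\xi G:=(2a+1)\,\partial_\xi G-(z\cdot\xi)\,\Delta G .
\]
These operators are classical in characteristic zero (see \cite{bt}). If
$G=(z\cdot z)H$, then $\partial_\xi G\equiv2(z\cdot\xi)H$ and
$\Delta G\equiv(4a+2)H$ modulo $z\cdot z$. So we obtain linear mappings
$D_\xi:\cA_a\to\cA_{a-1}$. They commute with multiplication by $p$-th powers,
and for $y\in\cQ$ we have
\begin{equation}\label{D1}
 D_\xi(z\cdot y)^a=a(2a+1)\,(\xi\cdot y)\,(z\cdot y)^{a-1}.
\end{equation}
Since $\cA_a$ is a finite-dimensional space of functions on $\cQ$, each linear
form on $\cA_a$ is a linear combination of evaluations at points of $\cQ$. This
will be used twice.

\begin{prop}\label{multiply}
If $p$ does not divide $a(2a+1)$, then $\cA_1\cH_{a-1}\subset\cH_a$. In
particular, $\cH_a=\cA_a$ whenever $2a+1<p$.
\end{prop}

\begin{proof}
Let $\xi\in V$ and $x\in\cQ$. Write the linear form $G\mapsto(D_\xi G)(x)$ on
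$\cA_a$ as $G\mapsto\sum_u\lambda_uG(u)$ with finitely many $u\in\cQ$. By
(\ref{D1}),
\[
 a(2a+1)(z\cdot\xi)(z\cdot x)^{a-1}=\sum_u\lambda_u(z\cdot u)^a
\]
for all $z\in\cQ$. The second assertion follows by induction on $a$.
\end{proof}

\begin{thm}\label{even}
Let $h=2j$ be even. Then the size $N$ of a Segre family of order $q$ satisfies
\[
 N\le(2r_1-k^2)\,r_0^{j-1}
 =\frac{7p^2+2p+39}4\left(\frac{p^2+1}2\right)^{j-1}.
\]
\end{thm}

\begin{proof}
Put $g:=r_0^{j-1}$. By (\ref{digits}) and Proposition \ref{rank} there are
$\alpha_s,\beta_t\in K^g$ with
$b_{st}^{\,n_j}=b_{st}^{k+1}\langle\alpha_s,\beta_t\rangle$, where the brackets
denote the standard scalar product. For $\phi\in K^N$ we define the $g$-tuple of
functions
\[
 F_\phi:=\sum_t\phi_t\,(z\cdot y_t)^{k+1}\beta_t\in(\cH_{k+1})^g .
\]
Let $U\subset K^N$ be the kernel of the matrix $\big(b_{st}^{\,p^jn_j}\big)$. By
Proposition \ref{split} we have $\dim U\ge N-r_1g$, and there are
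$\delta_s\ne0$ such that
\begin{equation}\label{recover}
 \langle\alpha_s,F_\phi(x_s)\rangle=\delta_s\phi_s
 \quad\mbox{for all }\phi\in U\mbox{ and all }s.
\end{equation}
So $\phi\mapsto F_\phi$ is injective on $U$, and its image $W$ has codimension
at most $2r_1g-N$ in $(\cH_{k+1})^g$.

Let $\xi,\eta\in V$ be fixed by $\sigma$. By Proposition \ref{multiply}, the
tuples $\psi\in(\cH_k)^g$ with $(z\cdot\xi)\psi\in W$ and
$(z\cdot\eta)\psi\in W$ form a subspace of codimension at most $2(2r_1g-N)$.
Take such a $\psi$, and write $(z\cdot\xi)\psi=F_\phi$,
$(z\cdot\eta)\psi=F_{\phi'}$ with $\phi,\phi'\in U$. Then
$(z\cdot\eta)F_\phi=(z\cdot\xi)F_{\phi'}$. So (\ref{recover}) and
$y_s=\sigma(x_s)$ give
\[
 (\eta\cdot y_s)\,\phi_s=(\xi\cdot y_s)\,\phi'_s\quad\mbox{for all }s.
\]
By (\ref{D1}) this implies $D_\eta F_\phi=D_\xi F_{\phi'}$. On the other hand,
the definition of the operators shows that
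\[
 D_\eta\big((z\cdot\xi)\psi\big)-D_\xi\big((z\cdot\eta)\psi\big)=(2k+5)L\psi,
 \qquad L:=(z\cdot\xi)\partial_\eta-(z\cdot\eta)\partial_\xi .
\]
As $2k+5=4$ in $K$, we get $L\psi=0$. Consequently,
\begin{equation}\label{Lrank}
 g\,\dim L(\cH_k)\le2(2r_1g-N).
\end{equation}

It remains to choose $\xi,\eta$ with $\dim L(\cH_k)=2k^2$. We consider the
elements of $\cA_k$ as functions of $M=(m_{il})\in\SL_2(K)$ by putting
$z=(M,1)$. For $\mu=0$ the right hand side of (\ref{laurent}) is
$v^{k+1}-v^k+v^{-k}-v^{-k-1}$. So $\cH_k$ is spanned by the functions
\[
 M\mapsto\tr\big(S_k(M')^{-1}S_k(M)\big)-\tr\big(S_{k-1}(M')^{-1}S_{k-1}(M)\big).
\]
Since $k<p$, the representations $S_k$ and $S_{k-1}$ are irreducible, and they
are not isomorphic. By the density theorem, the pairs $(S_k(M),S_{k-1}(M))$ span
the product of the two full matrix algebras. Hence $\cH_k$ is the direct sum of
the two spaces of functions $M\mapsto\tr(XS_i(M))$, $i=k-1,k$, where the
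$(i+1)\times(i+1)$-matrix $X$ is arbitrary and is determined by the function.

Take $\xi=(E_{11},0)$ and $\eta=(E_{12},0)$, with the usual matrix units. Then
$L=m_{21}\,\partial/\partial m_{11}+m_{22}\,\partial/\partial m_{12}$ is the
derivative at $\tau=0$ of left multiplication by
$\left(\begin{smallmatrix}1&\tau\\0&1\end{smallmatrix}\right)$. So $L$
multiplies $X$ from the right by a nilpotent matrix, which has rank $i$ because
$i<p$. Thus $\dim L(\cH_k)=(k+1)k+k(k-1)=2k^2$, and (\ref{Lrank}) is the
assertion.
\end{proof}

\section{Multipliers}

For odd $h$, the bounds for the two summands in Proposition \ref{split}(b)
differ at least by the factor $r_0$. We shall multiply both summands by a
function $P$ of $(x,\xi)\in\cQ^2$ and $(y,\eta)\in\cQ^2$. Each diagonal entry
then becomes a block whose rank has the order $\nu^3$. The bound for the larger
summand grows only by a factor of order $\nu$, and the bound for the smaller one
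by a factor of order $\nu^5$.

\begin{prop}\label{mult}
Let $\nu\ge0$ be an integer with $4\nu+1<p$. Then there is a function
$P(x,\xi;y,\eta)$ on $\cQ^2\times\cQ^2$ with the following properties:
\begin{enumerate}
\item $(x\cdot y)^{k+1}P$ has rank at most $r_{2\nu+1}$.
\item $P$ has rank at most $d_\nu^2-d_{\nu-1}^2$.
\item For fixed $x,y\in\cQ$ with $x\cdot y\ne0$, the function
$(\xi,\eta)\mapsto P(x,\xi;y,\eta)$ has rank $d_\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\nu=0$ take $P=1$. Let $\nu\ge1$, and put $c:=k+1+\nu$, $w:=c+\nu$. The
hypothesis means $2\nu+1\le k$. It implies that
\begin{equation}\label{units}
 0<a<p<2a+1<2p\quad\mbox{for }c\le a\le w .
\end{equation}
So Proposition \ref{multiply} gives $\cA_\nu\cH_c\subset\cH_w$, as well as
$\cH_\nu=\cA_\nu$ and $\cH_{\nu-1}=\cA_{\nu-1}$.

We need one more formula. Let $x,y,e\in\cQ$ with $e\cdot x=e\cdot y=0$, and let
$G=(z\cdot x)^\alpha(z\cdot y)^\beta(z\cdot e)^\ell$. Then
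$(z\cdot x)\Delta G=2\alpha\,\partial_xG$, whence
\begin{equation}\label{D2}
 D_xG=\beta(2\beta+2\ell+1)\,(x\cdot y)\,
 (z\cdot x)^\alpha(z\cdot y)^{\beta-1}(z\cdot e)^\ell .
\end{equation}

Now we define
\[
 T(x,\xi;y,\eta):=\Big(D_\eta^\nu\big((z\cdot\xi)^\nu(z\cdot x)^c\big)\Big)(y).
\]
Let $H$ be a homogeneous polynomial, $a\ge1$, and $n:=a+\deg H$. Since
$x\cdot x=0$, we have $D_\eta\big((z\cdot x)^aH\big)=(z\cdot x)^{a-1}H'$ with
\[
 H'=(z\cdot x)\big((2n+1)\partial_\eta H-(z\cdot\eta)\Delta H\big)
 +a\big((2n+1)(x\cdot\eta)H-2(z\cdot\eta)\partial_xH\big).
\]
Applying this $\nu$ times, we obtain $T=(x\cdot y)^{k+1}P$, where $P$ is a
polynomial that is homogeneous of degree $\nu$ in each of $x,\xi,y,\eta$.

(a): The function $T(x,\xi;\,\cdot\,,\,\cdot\,)$ is the image of
$(z\cdot\xi)^\nu(z\cdot x)^c\in\cH_w$ under a fixed linear mapping. So $T$ has
rank at most $\dim\cH_w\le r_{2\nu+1}$.

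(b): Fix $y,\eta\in\cQ$ with $y\ne0$, and consider $T$ and $P$ as elements of
the domain $\cA\otimes\cA$ of polynomial functions of $(x,\xi)$. On this ring we
have the operator
\[
 C:=\sum_iD_{e_i}\otimes D_{e_i}.
\]
The linear form $G\mapsto(D_\eta^\nu G)(y)$ on $\cA_w$ is a linear combination
of evaluations. So $T$ is a linear combination of functions
$(x\cdot u)^c(\xi\cdot u)^\nu$ with $u\in\cQ$. By (\ref{D1}),
\[
 C\big((x\cdot y)^k(x\cdot u)^c(\xi\cdot u)^\nu\big)
 =\nu(2\nu+1)\,(\xi\cdot u)^{\nu-1}\,D_u\big((x\cdot u)^c(x\cdot y)^k\big),
\]
where $D_u$ acts on the variable $x$. This is zero by (\ref{D2}), because
$2k+1=p$. Hence $C$ annihilates $(x\cdot y)^kT=(x\cdot y)^pP$. As $C$ commutes
with multiplication by $(x\cdot y)^p$, we conclude that $CP=0$. For $y=0$ this
is trivially true.

So the rank of $P$ is at most the dimension of the kernel of
$C:\cA_\nu\otimes\cA_\nu\to\cA_{\nu-1}\otimes\cA_{\nu-1}$. For $u,u'\in\cQ$ we
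have
\[
 C\big((x\cdot u)^\nu(\xi\cdot u')^\nu\big)
 =\nu^2(2\nu+1)^2\,(u\cdot u')\,(x\cdot u)^{\nu-1}(\xi\cdot u')^{\nu-1}.
\]
The pairs with $u\cdot u'\ne0$ are dense in $\cQ^2$, and
$\cH_{\nu-1}=\cA_{\nu-1}$. So this mapping is surjective, and its kernel has
dimension $d_\nu^2-d_{\nu-1}^2$.

(c): We may assume that $x\cdot y=1$. Since the functions $(z\cdot\xi)^\nu$,
$\xi\in\cQ$, span $\cA_\nu$, it suffices to show that
\[
 \cN:=\Big\{H\in\cA_\nu\ \Big|\ \Big(D_\eta^\nu\big((z\cdot x)^cH\big)\Big)(y)=0
 \mbox{ for all }\eta\in\cQ\Big\}
\]
is zero. Choose a basis $e,f,e'$ of $\{x,y\}^\perp$ with $e,e'\in\cQ$,
$e\cdot e'=f\cdot f=1$, and $e\cdot f=e'\cdot f=0$. The space $\cN$ is invariant
under all isometries that fix $Kx$ and $Ky$. Among these are the mappings
\begin{align*}
 (x,y,e,f,e')&\mapsto(\tau_1x,\ \tau_1^{-1}y,\ \tau_2e,\ f,\ \tau_2^{-1}e'),\\
 (x,y,e,f,e')&\mapsto(x,\ y,\ e,\ f+\tau e,\ e'-\tau f-\tfrac12\tau^2e),
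\end{align*}
which generate a connected solvable algebraic group. Suppose that
$\cN\ne\{0\}$. By the Lie--Kolchin theorem, $\cN$ contains a common eigenvector
$H$ of this group.

We determine $H$. The equation of $\cQ$ is
$2(z\cdot x)(z\cdot y)+2(z\cdot e)(z\cdot e')+(z\cdot f)^2=0$. So $H$ can be
written uniquely as a polynomial in $z\cdot x$, $z\cdot y$, $z\cdot f$ whose
coefficients are Laurent polynomials in $z\cdot e$. The mappings of the second
kind are unipotent and hence fix $H$, so that $z\cdot f$ does not occur. The
mappings of the first kind and homogeneity now show that, up to a factor,
\[
 H=(z\cdot x)^\alpha(z\cdot y)^\beta(z\cdot e)^\ell,\qquad
 \alpha,\beta\ge0,\quad\alpha+\beta+\ell=\nu .
\]
Also $\ell\ge0$, since $\cQ$ contains points with $z\cdot e=0$ and
$(z\cdot x)(z\cdot y)\ne0$.

Put $G:=(z\cdot x)^cH$. As $G\in\cH_w$, we can write
$G=\sum_u\lambda_u(z\cdot u)^w$ with finitely many $u\in\cQ$. By (\ref{D1}) and
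(\ref{units}) there is a $\kappa\ne0$ such that
\begin{equation}\label{polar}
 (D_{\eta_1}\cdots D_{\eta_\nu}G)(y)
 =\kappa\sum_u\lambda_u(y\cdot u)^c\,(u\cdot\eta_1)\cdots(u\cdot\eta_\nu)
\end{equation}
for all $\eta_1,\ldots,\eta_\nu\in V$. Because of $H\in\cN$, the linear form
$H'\mapsto\sum_u\lambda_u(y\cdot u)^cH'(u)$ vanishes on $\cH_\nu=\cA_\nu$. So
(\ref{polar}) is always zero.

However, $D_y^\alpha D_{e'}^\ell D_x^\beta G$ is a non-zero multiple of
$(z\cdot x)^c$. Indeed, by (\ref{D2}), $D_x^\beta$ removes $(z\cdot y)^\beta$
and produces the factors $i(2i+2\ell+1)$, $1\le i\le\beta$. The remaining
polynomial is annihilated by $\Delta$. So $D_{e'}^\ell$ removes
$(z\cdot e)^\ell$ and produces the factors $i\,(2(c+\alpha+i)+1)$,
$1\le i\le\ell$. Finally, by (\ref{D1}), $D_y^\alpha$ produces the factors
$a(2a+1)$, $c<a\le c+\alpha$. All these factors are non-zero, by $2\nu+1<p$ and
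(\ref{units}). Since $(z\cdot x)^c$ takes the value $1$ at $y$, we have a
contradiction.
\end{proof}

\begin{exa}
For $\nu=1$ and $p\ge7$ the construction gives
\[
 P=6(x\cdot y)(\xi\cdot\eta)+9(x\cdot\eta)(\xi\cdot y)-3(x\cdot\xi)(y\cdot\eta).
\]
Here $CP=0$ says that $P$, as a bilinear form in $x$ and $\xi$, has trace
$(6+9-3\cdot5)(y\cdot\eta)=0$. So $P$ has rank at most $24$.
\end{exa}

\begin{thm}\label{odd}
Let $h=2j+1$ be odd, $j\ge1$. Then the size $N$ of a Segre family of order $q$
satisfies
\[
 N\le\frac72\,p^3\left(\frac{p^2+1}2\right)^{j-1}.
\]
For $p=3$ we even have $N\le84\cdot5^{j-1}$.
\end{thm}

\begin{proof}
Let $\nu$ and $P$ be as in Proposition \ref{mult}. Consider the matrix with rows
$(s,\xi)$, columns $(t,\eta)$, and entries
\[
 \big(b_{st}^{\,n_{j+1}}+b_{st}^{\,p^{j+1}n_j}\big)\,P(x_s,\xi;y_t,\eta).
\]
By Propositions \ref{split}(b) and \ref{mult}(c) it is block diagonal of rank
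$Nd_\nu$. By (\ref{digits}) and Propositions \ref{rank} and \ref{mult}(a), its
first summand has rank at most $r_{2\nu+1}r_0^j$. By Propositions \ref{split}(a)
and \ref{mult}(b), its second summand has rank at most
$(d_\nu^2-d_{\nu-1}^2)r_1r_0^{j-1}$. With $\omega:=\nu+1$ we have
\begin{gather*}
 d_\nu=\frac{\omega(\omega+1)(2\omega+1)}6,\qquad
 d_\nu^2-d_{\nu-1}^2=\frac{\omega^3(2\omega^2+1)}3,\\
 r_{2\nu+1}=\frac{\omega(3p^2+16\omega^2-1)}3 .
\end{gather*}
So $N\le B(p,\omega)\,r_0^{j-1}$ for every integer $\omega\ge1$ with
$4\omega-3<p$, where
\[
 B(p,\omega):=\frac{3p^4+(4\omega^4+18\omega^2+2)p^2+20\omega^4+26\omega^2-1}
 {(\omega+1)(2\omega+1)} .
\]
For the small primes we choose $\omega$ as follows; in each case
$B(p,\omega)\le\frac72p^3$.
\[
\begin{array}{c|ccccc}
 p&3&5&7&11&13\\\hline
 \omega&1&1&2&3&3\\
 \lceil B(p,\omega)\rceil&84&420&960&3744&6072
\end{array}
\]
For $p\ge17$ we take $\omega:=\lfloor\sqrt p\rfloor\ge4$. Then
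$4\omega-3<\omega^2\le p\le\omega^2+2\omega$. So the numerator of $B(p,\omega)$,
divided by $p^3$, is at most
\[
 3(\omega^2+2\omega)+4\omega^2+18+\frac{22}{\omega^2}+\frac{26}{\omega^4}
 \le7\omega^2+6\omega+20\le\frac72(\omega+1)(2\omega+1).\qedhere
\]
\end{proof}

\section{An application}

Now we return to the reguli of a regular spread.

\begin{thm}\label{main}
Let $q=p^h$, where $p$ is an odd prime. Assume that $h\ge6$, or that $h=4$ and
$p\ge11$. Then there is no Bruen chain of order $q$.
\end{thm}

\begin{proof}
By Theorem \ref{segre} it suffices to show that each Segre family of order $q$
has size $N<q$. If $h$ is increased by $2$, then the bounds of Theorems
\ref{even} and \ref{odd} are multiplied by $(p^2+1)/2$, whereas $q$ is
multiplied by $p^2$. So we only have to compare these bounds with $q$ for
$h=4,6,7$.

For $h=4$ and $p\ge11$, Theorem \ref{even} gives
\[
 \frac Nq\le\frac18\Big(7+\frac2p+\frac{39}{p^2}\Big)\Big(1+\frac1{p^2}\Big)
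 \le\frac{13847}{14641}<1 .
\]
For $h=6$ and $p\ge3$ it gives
\[
 \frac Nq\le\frac1{16}\Big(7+\frac2p+\frac{39}{p^2}\Big)\Big(1+\frac1{p^2}\Big)^2
 \le\frac{675}{729}<1 .
\]
For $h=7$ we use Theorem \ref{odd}. If $p=3$, then $N\le2100<3^7$. If $p\ge5$,
then
\[
 \frac Nq\le\frac78\Big(1+\frac1{p^2}\Big)^2
 \le\frac78\Big(\frac{26}{25}\Big)^2<1 .\qedhere
\]
\end{proof}

\begin{rem}
The order $81$ is excluded by \cite{blv}, Theorem 1.1, which states that there
is no Bruen chain for $41\le q\le97$. Hence a Bruen chain of order $p^h$ can
exist only if $h\in\{1,2,3,5\}$ or $p^h\in\{5^4,7^4\}$. In particular, each
characteristic admits only finitely many Bruen chains.

For $h=2$ and $h=5$ our bounds for Segre families are about $\frac74q$, and for
$h=3$ the bound is $\frac72q$. So in these cases they miss the size $q+3$ by a
constant factor. We make no assertion about prime fields.
\end{rem}

\end{document}
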